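# Purity for semistable local systems via a generic Breuil–Kisin prism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Du, Liu, Moon and Shimizu that a $\mathbb Z_p$-local system on the generic fibre of a semistable formal scheme is semistable if and only if it is semistable at the Shilov points. The new point is that prismatic descent data need not be constructed. They are forced by the uniqueness of Breuil–Kisin lattices, once a lattice exists over a prism whose coordinates are free $\delta$-variables.

## 1. Introduction

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with perfect residue field $k$ and uniformizer $\pi$. Let $X$ be a semistable $p$-adic formal scheme over $\mathcal O_K$, with its canonical log structure. For a generic point $\xi$ of $X$, put $\mathcal O_{L_\xi}=\mathcal O_{X,\xi}^\wedge$. The fields $L_\xi$ define the *Shilov points* of the generic fibre $X_\eta$.

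A $\mathbb Z_p$-local system $\mathbb L$ on $X_\eta$ gives a Laurent $F$-crystal $\mathcal E_{\mathbb L}$ on the log prismatic site of $X$. As in [DLMS, Def. 3.26], $\mathbb L$ is *semistable* if $\mathcal E_{\mathbb L}$ extends to an analytic prismatic $F$-crystal. These notions are recalled in §2.

**Theorem A** ([DLMS, Thm. 1.1]). *$\mathbb L$ is semistable if and only if, for every $\xi$, the $\mathbb Q_p$-representation of $G_{L_\xi}$ attached to $\mathbb L$ is semistable.*

There is no restriction on $p$, the ramification or the Hodge–Tate weights. Theorem A is the combination of the following two statements, both of which we prove.

**Theorem B** ([DLMS, Thm. 1.7]). *Let $L$ be a complete discretely valued field of mixed characteristic whose residue field has a finite $p$-basis. Let $\mathbb L$ be a finite free $\mathbb Z_p$-representation of $G_L$. Then $\mathcal E_{\mathbb L}$ extends over $\operatorname{Spf}\mathcal O_L$ if and only if $\mathbb L[1/p]$ is semistable.*

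**Theorem C** ([DLMS, Thm. 1.6]). *A Laurent $F$-crystal on $X$ extends if and only if its restriction to each $\operatorname{Spf}\mathcal O_{L_\xi}$ extends.*

### Previous work

Purity for crystalline local systems on smooth $X$ is due to Tsuji [Ts]. Moon [Mo] gave a prismatic proof, following the classification in [DLMS1, GR]. Guo [Gu] recently proved crystalline purity for regular models, using a prismatic Riemann–Hilbert functor and a purity theorem for Frobenius modules. He announces a logarithmic version with Inoue and Yang. The pointwise criteria of Guo and Yang [GY] use Theorem A as an input. For perfect residue fields, Theorem B is due to Du and Liu [DL], after the crystalline case of Bhatt and Scholze [BS2], whose descent step was simplified in [DL, Ph].

The only proof of Theorem A known to us is that of [DLMS]. It constructs a descent datum over the self-coproduct $\mathfrak S^{(1)}$ of a Breuil–Kisin prism $\mathfrak S$. This uses:

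- the explicit structure of $\mathfrak S^{(1)}$ and its embedding in a period ring;
- a Taylor formula for a connection satisfying Griffiths transversality;
- filtration estimates, with a separate argument for $p=2$;
- a comparison of two Galois actions.

### What is new

All four ingredients are replaced by Theorem 4.1. It says that a Laurent $F$-crystal on $\mathcal O_L$ extends as soon as it has finite height over two rings of the form $C[[u]]$: the usual prism $\mathfrak S$ and one *generic* prism. The proof is a change of variables.

The other steps are also shortened, and are proved here in full. Section 3 deduces the necessary Kisin theory over imperfect residue fields from the perfect case by flat descent. Section 5 proves the converse half of Theorem B without crystalline sites or connections. Section 6 proves Theorem C using a $\psi$-operator and one global argument for local freeness.

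The one deep input is Kisin's theorem over a *perfect* residue field [Ki], stated in §3. Otherwise we use standard foundations of prisms and period rings. From [DLMS] we take only the definitions. Their comparison with Faltings's definition of semistability is a separate theorem, which we do not treat.

### Credit for ideas

The generic prism is suggested by Borger's generic residual perfection [Bo], by the Witt vector presentations in [Dr], and by Gee and Liu's use of all uniformizers at once [EG, App. F]. The estimate in §3 is a Frobenius contraction of the kind used in [Ki, DL, Ph]. Section 6 keeps the intersection construction of [Ts, Mo, DLMS] and the use of Fitting ideals from [BMS, DLMS]. Its lifting step recasts the minimal submodules of [DLMS1] in the manner of Colmez's $D^\natural$ [Co].

## 2. Crystals and lattices

### 2.1. Crystals

Let $Y$ be $X$ or $\operatorname{Spf}\mathcal O_L$. A *prism over $Y$* means a bounded log prism $(B,I,M_B)$ in the sense of [Ko], with a strict map $\operatorname{Spf}(B/I)\to Y$. We write maps in the direction of rings. The larger, saturated site of [DLMS] has the same crystals. Indeed, locally on $Y$, each of its objects receives a functorial map from a strict one with the same underlying prism and log structure $M_B\times_{M_{B/I}}M_Y|_{B/I}$.

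Put
$$\widetilde B=B[1/I]^\wedge_p,\qquad U_B=\operatorname{Spec}B\smallsetminus V(p,I).$$
A *Laurent $F$-crystal* $\mathcal E$ assigns to each $B$ a finite projective $\widetilde B$-module with an isomorphism $\varphi^*\mathcal E(B)\cong\mathcal E(B)$. An *analytic $F$-crystal* $\mathcal F$ assigns a vector bundle on $U_B$ with an isomorphism $(\varphi^*\mathcal F)[1/I]\cong\mathcal F[1/I]$. Both are compatible with base change, and both satisfy descent along $(p,I)$-completely faithfully flat maps [Ma, Thm. 7.8]. An *extension* of $\mathcal E$ is an analytic $F$-crystal together with an identification of its pullback to the rings $\widetilde B$ with $\mathcal E$.

By [BS2, Cor. 3.8], local systems on $Y_\eta$ are equivalent to Laurent $F$-crystals on the non-logarithmic prismatic site, functorially in $Y$. Forgetting log structures gives $\mathcal E_{\mathbb L}$. At a geometric point, its value on $A_{\inf}$ is $\mathbb L\otimes\widetilde A_{\inf}$. The functor $\mathbb L\mapsto\mathcal E_{\mathbb L}$ is inverse to the étale realization used in [DLMS]. This holds because étale $\varphi$-modules are insensitive to perfection [BS2, Cor. 3.7], and perfect prisms over $Y$ have unique strict log structures [MW, Prop. 2.18].

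### 2.2. Breuil–Kisin prisms

We work locally, with $Y=\operatorname{Spf}R$, in one of two cases.

**(S)** $Y$ is connected, and étale over
$$\mathcal O_K\langle T_1,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_1\cdots T_m-\pi).$$
Put $u=T_1\cdots T_m$, and let $E(u)$ be the minimal polynomial of $\pi$ over $W(k)$. Let $\mathfrak S$ be the $(p,u)$-complete étale lift of $R$ over $W(k)[T_1,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}]$.

**(V)** $R=\mathcal O_L$. Choose a Cohen subring $C$, lifts $T_2,\dots,T_d\in C$ of a $p$-basis, and a uniformizer, again called $\pi$, with minimal polynomial $E\in C[u]$. Put $\mathfrak S=C[[u]]$ and $T_1=u$.

In both cases $\mathfrak S$ is a regular domain, $\mathfrak S/E=R$, and $\mathbb Z[T_1,\dots,T_d]\to\mathfrak S$ is formally étale for the $(p,u)$-adic topology. Give $\mathfrak S$ the Frobenius lift $T_i\mapsto T_i^p$ and the log structure generated by the $T_i$. It is then a prism over $Y$. It is free over $\varphi(\mathfrak S)$ on the monomials $T^a$, $a\in\{0,\dots,p-1\}^d$. Put $e=\deg E$.

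The next lemma is standard.

**Lemma 2.1.** *For every prism $(B,I)$ over $Y$, the coproduct $B\sqcup\mathfrak S$ exists and is $(p,I)$-completely faithfully flat over $B$.*

*Proof.* The lifts of $T_i$ to a section of $M_B$ form a torsor under $1+I$ [Ko, Lem. 3.8]. By formal étaleness, a choice of lifts $m_i$ determines a ring map $\mathfrak S\to B$ over $R\to B/I$. It is a map of log prisms exactly when all $y_i:=\delta_{\log}(m_i)$ vanish. For compatibility with $\delta$, compare the two maps $\mathfrak S\to W_2(B)$ using formal étaleness.

Fix any lifts $m_i$. Give $B[v_1,\dots,v_d]$ the $\delta$-structure $\delta(v_i)=-v_i^py_i/(1+py_i)$, which expresses the condition $\delta_{\log}(m_iv_i)=0$. Then
$$B\sqcup\mathfrak S=B[v_1,\dots,v_d]\Big\{\frac{v_1-1}{I},\dots,\frac{v_d-1}{I}\Big\}^\wedge,\qquad T_i\mapsto m_iv_i.\tag{1}$$
This prismatic envelope is completely flat over $B$ by [BS1, Prop. 3.13].

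A point of $\operatorname{Spec}B/(p,I)$ with values in a perfect field $\kappa$ lifts to a map of prisms $B\to(W(\kappa),p)$. This map extends to (1) by
$$v_i\mapsto\prod_{n\ge0}\varphi^{-n-1}(1+py_i)^{-p^n}\in1+pW(\kappa).$$
So the flatness is faithful. ∎

Put $\mathfrak S^{(1)}=\mathfrak S\sqcup\mathfrak S$, with coprojections $p_1,p_2$, and $\mathfrak S^{(2)}=\mathfrak S^{(1)}\sqcup\mathfrak S$. Over a noetherian ring, complete and completely flat modules are flat [St, Tag 0912]. So these rings are flat over $\mathfrak S$. Likewise $\widetilde B$ is flat over $\mathfrak S$ whenever $B$ is.

**Lemma 2.2.** *Let $B\to B'$ be a map of $(p,E)$-complete flat $\mathfrak S$-algebras that is injective modulo $(p,E)$.*

1. *We have $B\subset\widetilde B$, and $B$ is the preimage of $B'$ under $\widetilde B\to\widetilde B'$. The same holds modulo $p^n$.*
2. *If $M$ is a finite reflexive $\mathfrak S$-module, then $M\otimes B\subset M\otimes\widetilde B$ is the preimage of $M\otimes B'$.*

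*Proof.* By flatness $E$ is a nonzerodivisor on $B/p^n$. So $B/p^n\to\widetilde B/p^n$ is injective, with cokernel $\varinjlim_j B/(p^n,E^j)$. By dévissage, $B/(p^n,E^j)$ injects into $B'/(p^n,E^j)$. This proves the first assertion modulo $p^n$, hence in the limit. For the second, choose an exact sequence $0\to M\to\mathfrak S^a\to\mathfrak S^b$ and tensor it with the four flat algebras. ∎

### 2.3. Lattices

Let $(A,I)$ be a prism over $Y$ with $A$ a regular domain. A *lattice* in $\mathcal E(A)$ is a finite reflexive $A$-submodule $M$ such that:

- **(L1)** $M\otimes_A\widetilde A\to\mathcal E(A)$ is an isomorphism;
- **(L2)** Frobenius induces an isomorphism $(\varphi^*M)[1/I]\cong M[1/I]$;
- **(L3)** $M$ is locally free on $U_A$.

If $A$ is regular local of dimension two, reflexive modules are free. A lattice is then the span of a basis whose Frobenius matrix lies in $\mathrm{GL}_r(A[1/I])$. For a map of prisms $\alpha:A\to B$, write $\alpha^*M$ for the $B$-span of $M$ in $\mathcal E(B)$.

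**Lemma 2.3.** *Extensions of $\mathcal E$ correspond, up to unique isomorphism, to lattices $M\subset\mathcal E(\mathfrak S)$ with $p_1^*M=p_2^*M$ in $\mathcal E(\mathfrak S^{(1)})$.*

*Proof.* Since $V(p,E)$ has codimension two, global sections identify vector bundles on $U_{\mathfrak S}$ with finite reflexive modules satisfying (L3). For a flat map of prisms $\mathfrak S\to B$, the pulled-back bundle has global sections $M\otimes B$. This module injects into $\mathcal E(B)$ by Lemma 2.2.

Hence a descent datum on the bundle inducing that of $\mathcal E$ exists if and only if $p_1^*M=p_2^*M$, and it is then unique. It inherits the cocycle condition and Frobenius compatibility from $\mathcal E$. Conclude by Lemma 2.1 and descent. ∎

## 3. Kisin's theorem over an imperfect residue field

### 3.1. The results we use

Let $F$ be any complete discretely valued field of mixed characteristic. Choose a Cohen subring $C_F$, a Frobenius lift on it, and a uniformizer $\varpi$. Let $\mathcal OA_{\rm cris}$ be the $p$-completed PD envelope of $C_F\otimes A_{\inf}\to\mathcal O_{\overline F}^\wedge$. The semistable period ring is the polynomial ring
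$$\mathcal OB_{\rm st}=\mathcal OA_{\rm cris}[1/t][\ell],\qquad \ell=\log([\varpi^\flat]/\varpi),\quad\varphi(\ell)=p\ell.$$
Its ring of $G_F$-invariants is $C_F[1/p]$. The space $D_{\rm st}(V)=(V\otimes\mathcal OB_{\rm st})^{G_F}$ has dimension at most $\dim V$, and $V$ is *semistable* if equality holds. This condition is independent of $\varpi$ and of the Frobenius lift. When it holds, $D_{\rm st}(V)$ is a filtered $(\varphi,N)$-module.

Let $C'\supset C_F$ be a Cohen ring. By base change of the comparison isomorphism, a semistable $V$ stays semistable over $F\otimes_{C_F}C'$, with module $D_{\rm st}(V)\otimes_{C_F}C'$. This identification respects $N$ and the filtration. It respects $\varphi$ if the inclusion does. See [Br] and [Oh, §§3–4]; the latter allows arbitrary residue fields.

Let $\mathscr O_F$ be the ring of analytic functions on the open unit disc over $C_F[1/p]$, with $\varphi(u)=u^p$. Let $D$ be a filtered $(\varphi,N)$-module. Define $\mathcal K(D)$ as the sections of the following modification of the trivial bundle $D\otimes\mathscr O_F$. At the point $u=\varpi$, its completed stalk is
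$$\exp\big(\pm N\log(u/\varpi)\big)\sum_i(u-\varpi)^{-i}\,\mathrm{Fil}^iD_F[[u-\varpi]].$$
The sign depends on the convention for $N$ and will not matter. At the preimage of that point under $\varphi^j$, $j\ge1$, the stalk is the pullback of this one. Elsewhere nothing is changed. The Frobenius is induced by that of $D$. The module $\mathcal K(D)$ is free, since vector bundles on the open disc over a discretely valued field are trivial [La].

**Kisin's theorem.** *Suppose that $F$ has perfect residue field, and consider the prism $A_F=C_F[[u]]\to\mathcal O_F$, $u\mapsto\varpi$.*

- **(K1)** *An étale $\varphi$-module over $\widetilde A_F$ contains at most one lattice.*
- **(K2)** *Let $\mathbb L[1/p]$ be semistable, and suppose that $D=D_{\rm st}(\mathbb L[1/p])$ has $\mathrm{Fil}^0D_F=D_F$. Then $\mathcal E_{\mathbb L}(A_F)$ contains a $\varphi$-stable lattice $M$, and $M\otimes\mathscr O_F\cong\mathcal K(D)$ compatibly with $\varphi$.*

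Here $\mathcal E_{\mathbb L}(A_F)$ is Fontaine's étale $\varphi$-module of $\mathbb L$ over $F(\varpi^{1/p^\infty})$. Part (K1) is [Ki, 2.1.12]; see also [BS2, Thm. 7.2]. Part (K2) is [Ki, 1.2.1–2, 1.3.8, 1.3.13, 2.1.5, 2.1.15], in covariant form.

### 3.2. Kisin prisms

Until the end of §5 we are in case (V). A *Kisin prism* is a ring $A=C_A[[u]]$ with the following data.

- $C_A$ is any Cohen ring containing $C$, with any Frobenius lift. **The lift need not preserve $C$.**
- We set $\varphi(u)=u^p$, and $u$ generates the log structure.
- The ideal is generated by $E_A=E(xu)$ for some $x\in C_A^\times$. The structure map $\mathcal O_L\to A/E_A$ is $C$-linear and sends $\pi$ to $xu$.

Thus $A/E_A=\mathcal O_F$, where $F=L\otimes_CC_A$, and $u$ maps to the uniformizer $\varpi=\pi/x$.

**Proposition 3.1.** *Let $A$ be a Kisin prism.*

1. *For any Laurent $F$-crystal $\mathcal E$, there is at most one lattice in $\mathcal E(A)$.*
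2. *If $\mathbb L[1/p]$ is a semistable representation of $G_L$, then $\mathcal E_{\mathbb L}(A)$ contains a lattice.*

For a finite $p$-basis, compare [BT, Ga]. We will need an infinite one.

*Proof.* Let $\kappa$ be the residue field of $C_A$ and $\kappa'$ its perfection. Put $C'=(\varinjlim_\varphi C_A)^\wedge_p=W(\kappa')$, $A'=C'[[u]]$ and $F'=F\otimes_{C_A}C'$. Since $\widetilde A\cap A'=A$, the first assertion follows from (K1).

For the second, let $D=D_{\rm st}(\mathbb L[1/p]|_{G_F})$. The Breuil–Kisin twist $A\{1\}$ is a lattice in $\mathcal E_{\mathbb Z_p(1)}(A)$ [BS2, §4]. So after a Tate twist we may assume $\mathrm{Fil}^0D_F=D_F$. By (K2) there is a lattice $M'\subset\mathcal E_{\mathbb L}(A')$. Choose a basis $\mathbf m$ of $M'$ and write $\varphi(\mathbf m)=\mathbf m\Phi$. For some $h$, both $\Phi$ and $E_A^h\Phi^{-1}$ have entries in $A'$. We will descend $M'$ to $A$.

*Step 1: two cocycles.* We have
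$$M'\otimes\mathscr O_{F'}\cong\mathcal K(D)\otimes_{\mathscr O_F}\mathscr O_{F'},\qquad M'\otimes\widetilde A'=\mathcal E_{\mathbb L}(A)\otimes_{\widetilde A}\widetilde A'.$$
Choose a basis $\mathbf mG$ of $\mathcal K(D)$ and a basis $\mathbf mU$ of $\mathcal E_{\mathbb L}(A)$. Here $G\in\mathrm{GL}_r(\mathscr O_{F'})$ and $U\in\mathrm{GL}_r(\widetilde A')$.

Let $C''=C'\widehat\otimes_{C_A}C'$. This is a $p$-torsion-free $\delta$-ring with reduction $\kappa'\otimes_\kappa\kappa'$. For a series in $u$, let subscripts $1,2$ denote its images under the two maps $C'\to C''$. Put
$$f=G_1G_2^{-1},\qquad g=U_1U_2^{-1}.$$
The Frobenius matrices $G^{-1}\Phi\varphi(G)$ and $U^{-1}\Phi\varphi(U)$ have coefficients in $C_A[1/p]$. Hence $f$ and $g$ both solve
$$Z=\Phi_1\,\varphi(Z)\,\Phi_2^{-1}.\tag{2}$$

*Step 2: $f$ is bounded.* For $\rho<1$ put $|\sum a_iu^i|_\rho=\sup|a_i|\rho^i$, using the $p$-adic norm on $C''[1/p]$. Each $|f|_\rho$ is finite. For $\rho>\rho_0:=|\varpi|$, multiplication by $E_A$ scales this norm by $\rho^e$. So (2) gives $|f|_\rho\le\rho^{-eh}|f|_{\rho^p}$. Iterating,
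$$|f|_{\rho_0^{1/p^j}}\le\rho_0^{-eh(1/p+\dots+1/p^j)}|f|_{\rho_0}\le\rho_0^{-eh}|f|_{\rho_0}\quad\text{for all }j.$$
Thus $f$ has entries in $C''[[u]][1/p]$.

*Step 3: $f=g$.* Suppose not. Scale $f-g$ by a power of $p$ so that it is integral with nonzero reduction $\Delta$, a matrix over $(\kappa'\otimes_\kappa\kappa')((u))$. Both $f$ and $g$ map to $1$ under multiplication $C''\to C'$. So the coefficients of $\Delta$ lie in the kernel of $\kappa'\otimes_\kappa\kappa'\to\kappa'$, and are nilpotent.

For large $j$, the map $\varphi^j$ therefore kills the finitely many coefficients of degree at most $eh$. Iterating (2) gives
$$\operatorname{ord}_u\Delta\ \ge\ \operatorname{ord}_u\varphi^j(\Delta)-eh(1+p+\dots+p^{j-1})\ \ge\ (eh+1)p^j-ehp^j=p^j.$$
This contradicts $\Delta\neq0$.

*Step 4: descent.* The matrix $g$ has integral coefficients, and $f$ involves no negative powers of $u$. So $f=g$ has entries in $C''[[u]]=A'\widehat\otimes_AA'$. By symmetry, so does its inverse. It is a cocycle by its definition. Faithfully flat descent modulo the powers of $(p,u)$ gives $H\in\mathrm{GL}_r(A')$ with $U_1U_2^{-1}=H_1H_2^{-1}$.

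Then $(H^{-1}U)_1=(H^{-1}U)_2$, so $H^{-1}U\in\mathrm{GL}_r(\widetilde A)$. Hence $\mathbf mH$ is a basis of both $M'$ and $\mathcal E_{\mathbb L}(A)$. If $\Psi$ is its Frobenius matrix, then $\Psi$ and $E_A^h\Psi^{-1}$ have entries in $A'\cap\widetilde A=A$. So its $A$-span is a lattice. ∎

## 4. The generic prism

Put $x_{i,0}=T_i\in C$ for $2\le i\le d$. Adjoin to $C$ independent variables $x_{i,n}$ for all the remaining pairs with $1\le i\le d$ and $n\ge0$. Let $C_A$ be the $p$-completion of the localization of this polynomial ring at $(p)$.

The ring $C_A$ is a Cohen ring, and all the $x_{i,n}$ together lift a $p$-basis. So there is a unique Frobenius lift with
$$\varphi(x_{i,n})=x_{i,n}^p+p\,x_{i,n+1}.$$
Writing $x_i=x_{i,0}$, we have $x_{i,n}=\delta^n(x_i)$. The *generic prism* is the Kisin prism $A=C_A[[u]]$ with $E_A=E(x_1u)$.

**Theorem 4.1.** *Let $\mathcal E$ be a Laurent $F$-crystal on $\operatorname{Spf}\mathcal O_L$. If $\mathcal E(\mathfrak S)$ and $\mathcal E(A)$ contain lattices, then $\mathcal E$ extends.*

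Together with Proposition 3.1(2), this proves the "if" half of Theorem B.

For a prism $B$ flat over $\mathfrak S$, consider the $\delta$-ring $B[q]\{w_1,\dots,w_d\}$, where $\delta(q)=0$ and the $w_i$ are free $\delta$-variables. As a ring it is polynomial over $B$ in $q$ and the $\delta^n(w_i)$. Invert all polynomials that are nonzero modulo every maximal ideal of $B$; they form a $\varphi$-stable multiplicative set. Let $B^{\rm g}$ be the $(p,E)$-completion.

With the log structure from $B$, the ring $B^{\rm g}$ is a prism, completely faithfully flat over $B$. It is functorial in $B$, and every $B$-linear $\delta$-automorphism of $B[q]\{w\}$ extends to it. The essential point is that
$$\mathfrak S^{\rm g}=\big(C[q]\{w\}\big)_{(p)}^\wedge[[u]]$$
**is again a Kisin prism.**

**Lemma 4.2.** *There is a map $\iota:A\to\mathfrak S^{\rm g}$ of prisms over $\mathcal O_L$ with*
$$\iota(u)=qu,\qquad\iota(x_1)=q^{-1}(1+Ew_1),\qquad\iota(x_i)=T_i(1+Ew_i)\quad(i\ge2).$$

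*Proof.* By formal étaleness there is a unique map $C\to\mathfrak S^{\rm g}$ that is congruent to the inclusion modulo $E$ and sends $T_i$ to $T_i(1+Ew_i)$. Extend it to $C[x_{i,n}]$ by $x_{i,n}\mapsto\delta^n(\iota(x_i))$. To extend it to $C_A$, we must show that its reduction modulo $(p,u)$,
$$k_L[x_{i,n}]\to k_L[q^{\pm1},\delta^n(w_i)],$$
is injective. Here $k_L=C/p$.

Let $\Omega$ be an algebraic closure of $k_L$. Ring maps from a $\delta$-ring to $\Omega$ are the same as $\delta$-maps to $W(\Omega)$. So the $\Omega$-points of the left side over $k_L$ are the tuples $(x_i)\in W(\Omega)^d$ with $x_i\equiv\overline T_i \bmod p$ for $i\ge2$. Those of the right side are the pairs $(q,w)\in\Omega^\times\times W(\Omega)^d$. On points, the map is
$$x_1=[q]^{-1}(1+E(0)w_1),\qquad x_i=[\overline T_i](1+E(0)w_i).$$
Since $E(0)$ is $p$ times a unit, every point with $x_1\not\equiv0\bmod p$ is in the image. A polynomial vanishing at all these points is zero. This proves injectivity.

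Now define $\iota$ on $A$ by $u\mapsto qu$. The maps $\iota\varphi$ and $\varphi\iota$ agree modulo $p$, on the $x_{i,n}$ and on $u$. So they are equal. Modulo $E$, the map $\iota$ is the inclusion on $C$ and sends $x_1u$ to $u$. Hence it sends $E_A$ into $(E)$ and respects the structure maps. The formula $\iota(x_1u)=(1+Ew_1)u$ gives the compatibility of log structures. ∎

*Proof of Theorem 4.1.* Let $M\subset\mathcal E(\mathfrak S)$ and $M_A\subset\mathcal E(A)$ be the lattices, and let $j:\mathfrak S\to\mathfrak S^{\rm g}$ be the inclusion. Both $j^*M$ and $\iota^*M_A$ are lattices in $\mathcal E(\mathfrak S^{\rm g})$. By Proposition 3.1(1),
$$j^*M=\iota^*M_A.\tag{3}$$

Put $B=\mathfrak S^{(1)}$. By (1), there are $b_i\in B$ and $\varepsilon\in B^\times$ with
$$p_2(T_i)=v_i\,p_1(T_i),\quad v_i=1+p_1(E)b_i,\quad\delta(v_i)=0,\quad p_2(E)=\varepsilon\,p_1(E).$$
Define a $B$-linear $\delta$-automorphism $\sigma$ of $B^{\rm g}$ by the invertible substitution
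$$\sigma(q)=v_1q,\qquad\sigma(w_i)=b_i+\varepsilon v_iw_i.$$
Then $\sigma(1+p_1(E)w_i)=v_i(1+p_2(E)w_i)$.

Consider the maps $\alpha=\sigma\circ p_1^{\rm g}$ and $\beta=p_2^{\rm g}$ from $\mathfrak S^{\rm g}$ to $B^{\rm g}$. The composites $\alpha\iota$ and $\beta\iota$ both send
$$u\mapsto q\,p_2(u),\qquad x_1\mapsto q^{-1}(1+p_2(E)w_1),\qquad x_i\mapsto p_2(T_i)(1+p_2(E)w_i)\quad(i\ge2).$$
Being $\delta$-maps, they agree on all $x_{i,n}$. They agree on $C$ by formal étaleness, since they agree there modulo $E$. So $\alpha\iota=\beta\iota$, and (3) gives
$$(\alpha j)^*M=(\alpha\iota)^*M_A=(\beta\iota)^*M_A=(\beta j)^*M.$$

Since $\sigma$ fixes $B$, the maps $\alpha j$ and $\beta j$ are $p_1$ and $p_2$ followed by $B\to B^{\rm g}$. So $p_1^*M$ and $p_2^*M$ have the same span over $B^{\rm g}$. By Lemma 2.2 they are equal. By Lemma 2.3, $\mathcal E$ extends. ∎

## 5. The converse half of Theorem B

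Suppose that $\mathcal E=\mathcal E_{\mathbb L}$ extends. Let $M\subset\mathcal E(\mathfrak S)$ be the lattice of Lemma 2.3. Choose a basis $\mathbf m$, and write $\varphi(\mathbf m)=\mathbf m\Phi$ with $E^h\Phi^{\pm1}\in\mathrm M_r(\mathfrak S)$. We will produce $r$ independent elements of $D_{\rm st}(\mathbb L[1/p])$.

*Step 1: an invariant basis.* Regard $A_{\inf}=W(\mathcal O_{\overline L}^\flat)$ as a prism over $\mathcal O_L$, with log structure generated by $[\pi^\flat]$. It carries an action of $G_L$ and a flat map from $\mathfrak S$ given by $T_i\mapsto[T_i^\flat]$, where $T_1^\flat=\pi^\flat$.

Let $\mu=[\epsilon]-1$, for a compatible system $\epsilon$ of primitive $p$-power roots of unity, and put $\nu=\varphi^{-1}(\mu)$. The span $M_{\inf}$ of $M$ in $\mathbb L\otimes\widetilde A_{\inf}$ is, up to a Frobenius twist, a Breuil–Kisin–Fargues module. By [BMS, Lem. 4.26],
$$M_{\inf}[1/\nu]=\mathbb L\otimes A_{\inf}[1/\nu].$$

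Let $P=A_{\inf}\sqcup\mathfrak S$, presented as in (1) with $T_i=[T_i^\flat]v_i$ and $\delta(v_i)=0$. It is completely flat over $A_{\inf}$, so $P[1/\nu]\subset\widetilde P$. The group $G_L$ acts on $P$ and fixes the second factor $\mathfrak S$. Since $p_1^*M=p_2^*M$, the spans of $M$ along the two maps $\mathfrak S\to P$ agree. Hence, through the second factor, $\mathbf m$ is a $G_L$-invariant basis of $\mathbb L\otimes P[1/\nu]$.

Let $S=A_{\rm cris}\langle v_1-1,\dots,v_d-1\rangle$ be the $p$-completed PD polynomial ring. It is a $\delta$-ring [BS1, Cor. 2.39], and $S=\mathcal OA_{\rm cris}\langle v_1-1\rangle$ [Br, Prop. 2.39]. In $S$, the Frobenius image of the prism ideal of $A_{\inf}$ generates $(p)$, and $\varphi(v_i-1)\in(p)$. So the Frobenius of $A_{\inf}[v_1,\dots,v_d]$ extends to a $G_L$-equivariant $\delta$-map $P\to S$.

This map sends $\nu$ to $\mu$, which is a unit in $S[1/t]$. Thus $\mathbf m$ gives an invariant basis of $\mathbb L\otimes S[1/t]$. From now on, view $S$ as an $\mathfrak S$-algebra through $\mathfrak S\to P\to S$. Then $E\in pS^\times$ and $u^e\in pS$. On $C$, this map is $\varphi$ followed by $C\to\mathcal OA_{\rm cris}$, since the two agree modulo $p$ and on $T_2,\dots,T_d$.

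*Step 2: Dwork's trick.* Let $\Phi_0=\Phi|_{u=0}\in\mathrm{GL}_r(C[1/p])$, and put
$$G_j=\Phi\,\varphi(\Phi)\cdots\varphi^{j-1}(\Phi)\,\big(\Phi_0\,\varphi(\Phi_0)\cdots\varphi^{j-1}(\Phi_0)\big)^{-1}.$$
Since $\Phi-\Phi_0\in p^{-2h}u\,\mathrm M_r(S)$, we have
$$G_{j+1}^{\pm1}-G_j^{\pm1}\in p^{-(2j+3)h}u^{p^j}\mathrm M_r(S).$$
So $G_j$ converges to an invariant matrix $G\in\mathrm{GL}_r(S[1/p])$ with $\Phi\varphi(G)=G\Phi_0$. Let $Z\in\mathrm{GL}_r(S[1/t])$ express the invariant basis $\mathbf mG$ in a basis of $\mathbb L$. Then $\varphi(Z)=Z\Phi_0$.

*Step 3: $Z$ is polynomial in the logarithm.* Put $\ell=-\log v_1\in S$. It transforms under $G_L$ like $\log([\pi^\flat]/\pi)$. So we may identify $\mathcal OB_{\rm st}$ with $\mathcal OA_{\rm cris}[1/t][\ell]\subset S[1/t]$.

Choose $s$ with $t^sZ\in\mathrm M_r(S)$. Expand $t^sZ=\sum_jZ_j\ell^j$ using the $\varphi$-equivariant embedding $S\subset\mathcal OA_{\rm cris}[1/p][[\ell]]$. Since $\varphi(\ell)=p\ell$ and $\varphi(t)=pt$, we get
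$$Z_j=p^{j-s}\varphi(Z_j)\Phi_0^{-1}.$$
The ring $\mathcal OA_{\rm cris}$ is $p$-adically separated, so $Z_j=0$ for $j>s+h$. Hence $Z$ has entries in $\mathcal OB_{\rm st}$, and $\mathbf mG$ consists of $r$ linearly independent elements of $D_{\rm st}(\mathbb L[1/p])$. This proves Theorem B. ∎

## 6. From the Shilov points to $X$

We now work in case (S). Let $\mathfrak S_\xi$ be the completed local ring of $\mathfrak S$ at a generic point $\xi$ of $V(p,u)=\operatorname{Spec}R/\pi$. Exactly one $T_j$ vanishes at $\xi$. The others lift a $p$-basis of the residue field, so they lie in a $\varphi$-stable Cohen subring $C_\xi$. Thus $\mathfrak S_\xi=C_\xi[[u]]$ is the prism of case (V) for $L_\xi$.

Put $\mathfrak S'=\prod_\xi\mathfrak S_\xi$. The monomials $T^a$ are also a basis of $\mathfrak S'$ over $\varphi(\mathfrak S')$. Since $R/\pi$ is reduced, $\mathfrak S\to\mathfrak S'$ is injective modulo $(p,E)$.

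**Lemma 6.1.** *For a finite $\mathfrak S$-module $M\subset\mathcal E(\mathfrak S)$, conditions (L1) and (L2) imply (L3).*

*Proof.* Let $J$ be the first nonzero Fitting ideal of $M$. It cuts out the non-free locus. By (L1) and (L2),
$$u^N\in J+(p)\ \text{ for some }N\ge1,\qquad J[1/E]=\varphi(J)\mathfrak S[1/E].\tag{4}$$
It suffices to show that $J$ contains a power of $p$.

A closed point of $\operatorname{Spec}\mathfrak S[1/p]$ has residue field finite over $W(k)[1/p]$, and elements of $\mathfrak S$ have absolute value at most $1$ there [dJ, Lem. 7.1.9]. The finite faithfully flat map $\varphi$ acts on these points as a closed surjection, with $|u(\varphi z)|=|u(z)|^p$. Let $\Sigma$ be the set of these points where $J$ vanishes. Put $\rho=\sup_\Sigma|u|$, with $\rho=0$ if $\Sigma$ is empty. By (4), $\rho\le|p|^{1/N}<1$, and $\Sigma$ agrees with $\varphi^{-1}(\Sigma)$ away from $E=0$.

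Suppose that some $z\in\Sigma$ has $|u(z)|\ge|\pi|$. Its iterated preimages have $|u|>|\pi|$, so they avoid $E=0$ and lie in $\Sigma$. Along them $|u|\to1$, contradicting $\rho<1$.

So $E$ has no zero on $\Sigma$, and therefore $\varphi(\Sigma)\subset\Sigma$. The descending chain of closed sets $\varphi^j(\Sigma)$ stabilizes. Thus $\rho^{p^j}=\rho^{p^{j+1}}$ for some $j$, and $\rho=0$. It follows that $E$ has no zero on $\varphi^{-1}(\Sigma)$ either. Now (4) gives $J[1/p]=\varphi(J)\mathfrak S[1/p]$.

Let $J'=J[1/p]\cap\mathfrak S$. Since $\varphi$ is flat, $\mathfrak S/\varphi(J')\mathfrak S$ is $p$-torsion-free. Hence $J'=\varphi(J')\mathfrak S$. The image of $J'$ in $\mathfrak S/p$ therefore equals its own square, so it is generated by an idempotent. It contains the nonzerodivisor $u^N$, so it is the unit ideal. Thus $J'=\mathfrak S$. ∎

**Proposition 6.2.** *Suppose that each $\mathcal E(\mathfrak S_\xi)$ contains a lattice $M_\xi$. Then $\mathcal E(\mathfrak S)$ contains a unique lattice $M$, and $M\otimes\mathfrak S_\xi=M_\xi$.*

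*Proof.* Put $\mathcal M=\mathcal E(\mathfrak S)$, $\mathcal M'=\prod\mathcal E(\mathfrak S_\xi)$ and $M'=\prod M_\xi$. Any lattice in $\mathcal M$ has base change $M'$, by Proposition 3.1(1). By Lemma 2.2 it is then the preimage of $M'$. It remains to prove existence.

Let $M\subset\mathcal M$ be the preimage of $M'$, and let $M_n\subset\mathcal M/p^n$ be the preimage of $M'/p^n$. Then
$$M=\varprojlim M_n,\qquad M_n[1/u]=\mathcal M/p^n.$$

*Finiteness.* Write $\mathcal M$ as a direct summand of $\widetilde{\mathfrak S}^b$. For some $c$ we have $u^c(M'/p^n)\subset(\mathfrak S'/p^n)^b$. Then $u^cM_n\subset(\mathfrak S/p^n)^b$ by Lemma 2.2, so $M_n$ is finite. Since $\mathcal M'/M'$ has no $p$-torsion, $M/p$ injects into $M_1$. As $M$ is $p$-adically separated, it is finite too.

*Frobenius.* Choose $h$ with $E^h\varphi(M')\subset M'$ and $E^hM'\subset\mathfrak S'\varphi(M')$. We have $\mathcal M=\bigoplus_aT^a\varphi(\mathcal M)$, and likewise for $\mathcal M'$. So the formula
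$$E^hx=\sum_aT^a\varphi(\psi_a(x))$$
defines compatible additive operators $\psi_a$ on $\mathcal M$ and $\mathcal M'$. They preserve $M'$, because $\mathfrak S'\varphi(M')=\bigoplus_aT^a\varphi(M')$. Hence the $\psi_a$ and $E^h\varphi$ preserve $M$ and each $M_n$. This proves (L2).

*Lifting.* Put $\psi=\psi_0$, so that $x=\psi(E^{-h}\varphi(x))$. For $c$ large in terms of $n$,
$$E^{-h}\varphi(u^cM_n)\subset u^{pc}E^{-2h}M_n\subset u^{c+1}M_n.$$
So $u^cM_n\subset\psi(u^{c+1}M_n)$. Consequently the subset
$$N_n=\bigcup_{j\ge0}\psi^j(u^cM_n)\subset M_n$$
is independent of $c\gg0$.

By finiteness, the image of $M_{n+1}$ in $\mathcal M/p^n$ lies between $u^{c'}M_n$ and $M_n$ for some $c'$. By the independence of $c$, the set $N_{n+1}$ maps *onto* $N_n$. So every element of $N_1\supset u^cM_1$ lifts to $M$, and $(M/p)[1/u]=\mathcal M/p$. Thus $M\otimes\widetilde{\mathfrak S}\to\mathcal M$ is an isomorphism modulo $p$. Its source is finite and its target is projective, so it is an isomorphism. This proves (L1).

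Finally, replace $M$ by its double dual. This preserves (L1) and (L2), since duals commute with flat base change. By Lemma 6.1 the result is a lattice. ∎

*Proof of Theorem C.* An extension over $X$ restricts to each $\operatorname{Spf}\mathcal O_{L_\xi}$. For the converse, first assume that we are in case (S). The given extensions provide lattices $M_\xi$. Let $M$ be the lattice of Proposition 6.2.

Put $B=\mathfrak S^{(1)}$ and $B_\xi=B\widehat\otimes_{p_1,\mathfrak S}\mathfrak S_\xi$. The latter is a prism over $\mathcal O_{L_\xi}$. Since $p_1\equiv p_2$ modulo $E$, both maps extend to maps of prisms $\mathfrak S_\xi\to B_\xi$. These factor through $\mathfrak S_\xi^{(1)}$. By Lemma 2.3 for $\mathcal O_{L_\xi}$, the modules $p_1^*M$ and $p_2^*M$ therefore have the same span over $B_\xi$.

Since $p_1$ is flat, $B\to\prod_\xi B_\xi$ is injective modulo $(p,E)$. Both rings are flat over $\mathfrak S$ through either $p_i$. Lemma 2.2 now gives $p_1^*M=p_2^*M$. By Lemma 2.3, $\mathcal E$ extends. The extension is unique up to unique isomorphism, because $M$ is unique.

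In general, $X$ has an étale basis of affines of type (S), and each inherits the hypothesis. By uniqueness, the local extensions glue. ∎

*Proof of Theorem A.* By Theorem C, $\mathcal E_{\mathbb L}$ extends over $X$ if and only if it extends over every $\mathcal O_{L_\xi}$. By Theorem B, this holds if and only if $\mathbb L[1/p]$ is semistable over every $L_\xi$. ∎
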